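\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Tr{{\mathrm{Tr}}}
\def\ct{{\mathrm{ct}}}
\def\Aut{{\mathrm{Aut}}}
\def\vac{{\mathbf 1}}
\def\om{\omega}
\def\La{\Lambda}

\title{{\bf Constant terms of vacuum characters\\
of holomorphic conformal nets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin and Pei have conjectured, on the basis of topological modular forms,
that $12$ divides $n\dim V_n$ for every holomorphic chiral conformal field
theory $V$ of central charge $24n$. We prove this, even without the factor
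$n$, for every holomorphic vertex operator algebra having a self-dual
integral form. We then show that the conjectured divisibility passes to
tensor products, to orbifolds by arbitrary permutation groups, to
orbifolds by inner automorphisms of prime order, and to orbifolds by
groups of order prime to $6$. The primes $2$ and $3$ are treated
separately. The proofs use only modular forms of weight two and characters
of finite groups. The general conjecture remains open.
\end{abstract}

\section{Introduction}

A chiral conformal field theory can be described by a local conformal net
on the circle or by a vertex operator algebra. In both settings it is
called holomorphic when it is rational and the vacuum is its only
irreducible representation. Kawahigashi and Longo \cite{KL} built
holomorphic nets from lattices and their twisted orbifolds, among them the
counterpart of the moonshine vertex operator algebra $V^\natural$ of
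\cite{FLM}. They told the moonshine net from the Leech lattice net by the
vacuum characters, which are $J$ and $J+24$ and so differ only in the
constant term.

The passage between the two settings is now understood much better. Every
simple unitary vertex operator algebra generates a net with the same vacuum
character \cite{CKLW,WY}, and a holomorphic one gives a holomorphic net
\cite{OA}. Moreover $V^\natural$ is the only holomorphic vertex operator
algebra of central charge $24$ whose character has constant term zero
\cite{DJJR}. At larger central charges we do not even know which modular
functions are vacuum characters. The best known case of this problem is
the existence of the extremal theories of H\"ohn \cite{Ho} and Witten
\cite{W}.

Let $V=\bigoplus_k V_k$ be holomorphic of central charge $24n$. The
constant term of its character is $\dim V_n$, and modular invariance of the
character leaves this number free. Lin and Pei \cite{LP} observed that the
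proposal of Segal, Stolz and Teichner \cite{ST}, which relates field
theories to topological modular forms, would force
\begin{equation}\label{LP}
n\dim V_n\equiv0\pmod{12}.
\end{equation}
They checked this in several families of examples and pointed out that it
would exclude extremal theories of central charges $48$, $72$, $96$ and
$120$. Albert, Kaidi and Lin \cite{AKL} verified it for symmetric orbifolds
of $V^\natural$ and some related models. A supersymmetric analogue had been
studied by Gaiotto and Johnson-Freyd \cite{GJ}. For lattice theories,
(\ref{LP}) follows from a congruence of Borcherds \cite[Theorem 12.1]{B},
whose link with topological modular forms is explained in \cite{H}.

Our aim is to derive (\ref{LP}) from general hypotheses, with no appeal to
topology. Theorem \ref{integral} shows that $12$ divides $\dim V_n$ itself
when $V$ has a self-dual integral form. Theorems \ref{tame} and \ref{inner}
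follow the residue of $\dim V_n$ through orbifolds of coprime order and
through inner orbifolds. Theorem \ref{perm} treats all permutation
orbifolds, and it is here that the factor $n$ in (\ref{LP}) appears. These
results are combined in Theorem \ref{main}. Unitarity is never used, so we
work with vertex operator algebras, and the statements hold for the nets
generated by the unitary ones.

The basic tool is the vanishing of the constant term of a modular form of
weight two. We take this idea from Borcherds' proof, where the form comes
from a theta series with a quadratic harmonic coefficient. Our work consists
in finding a substitute when no lattice is present. We obtain one from a
dual basis in weight two, from division values of the Weierstrass function,
or from a derivation of the permutation orbifold formula.

We fall short of proving (\ref{LP}) in general. We do not control outer
orbifolds of order divisible by $2$ or $3$, other than permutation
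orbifolds, and we do not decide whether extremal theories exist. We only
exclude certain constructions of them, in Corollary \ref{extremal}.

\section{Vacuum characters and modular forms of weight two}

A holomorphic vertex operator algebra will always be simple, rational,
$C_2$-cofinite and of CFT type. It has an invariant symmetric bilinear form,
which we normalize by $(\vac,\vac)=1$, and $L_1V_1=0$. Throughout, its
central charge is $24n$ with $n\ge1$, so the Virasoro element satisfies
$(\om,\om)=12n$.

By a {\sl modular form} we mean one for $SL(2,\Z)$ which is holomorphic on
the upper half plane and meromorphic at the cusp. We put $q=e^{2\pi i\tau}$
and write $\ct(F)$ for the coefficient of $q^0$ in $F$. If $M$ is a modular
form of weight two, then $M\,d\tau$ is a meromorphic differential on the
modular curve with no pole outside the cusp. The residue theorem gives
\begin{equation}\label{res}
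\ct(M)=0.
\end{equation}

For $v\in V_k$, let $o(v)=v_{(k-1)}$ be the mode preserving the grading.
Zhu's theorem \cite{Z} says that if $v$ is primary, then
$\Tr\,o(v)q^{L_0-n}$ is a modular form of weight $k$, up to a character of
$SL(2,\Z)$. This character is trivial here, since it is trivial on
$\tau\mapsto\tau+1$. In particular the vacuum character
$$Z_V=\sum_k \dim V_k\,q^{k-n}$$
lies in $\Z[j]$, and $\ct(Z_V)=\dim V_n$.

Let $E_2,E_4,E_6$ be the Eisenstein series with constant term $1$. All
three lie in $1+24q\Z[[q]]$.

\begin{lemma}\label{companion}
Let $Z=\sum_i a_ij^i\in\Z[j]$ and $r\in\Z$. Then
$\ct(Z)\equiv a_0\pmod{12}$, and the following are equivalent.
\begin{enumerate}
\item The number $r\,\ct(Z)$ is divisible by $12$.
\item There is a modular form $M$ of weight two such that
$M+rE_2Z/12$ has integer coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $(Z-a_0)E_6/E_4$ is a modular form of weight two, because
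$j$ is divisible by $E_4$. Its expansion is congruent to $Z-a_0$ modulo
$24$, so (\ref{res}) gives the first assertion.

If 2 holds, then $r\,\ct(E_2Z)/12$ is an integer by (\ref{res}), and 1
follows from $E_2\equiv1\pmod{24}$. If 1 holds, then $12$ divides $ra_0$.
We set $M=-r(Z-a_0)E_6/(12E_4)$ and obtain
$$M+\frac{rE_2Z}{12}
=r(Z-a_0)\,\frac{E_2-E_6/E_4}{12}+\frac{ra_0}{12}\,E_2 .$$
Both terms on the right have integer coefficients.
\end{proof}

It is convenient to separate the two primes in (\ref{LP}). We put $m_2=4$
and $m_3=3$.

\begin{definition}{\rm
Let $p\in\{2,3\}$. We say that $V$ has {\sl property $(D_p)$} if $m_p$
divides $n\dim V_n$.
}\end{definition}

\begin{corollary}\label{tensor}
If $V$ and $V'$ have property $(D_p)$, then so does $V\otimes V'$.
\end{corollary}

\begin{proof}
Let $24n,24n'$ be the central charges, and let $a_0,a_0'$ be the values of
the characters at $j=0$. By Lemma \ref{companion}, $m_p$ divides $na_0$ and
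$n'a_0'$. Hence it divides $(n+n')a_0a_0'$, and we apply the lemma again.
\end{proof}

\section{Vectors of weight two and integral forms}

We start with a trace formula. It is a direct consequence of Zhu's theorem,
and formulas of this kind are familiar from the study of central charge
$24$.

\begin{lemma}\label{trace}
For every $v\in V_2$, we have
$$\Tr_{V_n}o(v)=\frac{(v,\om)}{12}\dim V_n .$$
\end{lemma}

\begin{proof}
Put $a=L_1v/2\in V_1$ and $\lambda=(v,\om)/(12n)$, and write
$$v=L_{-1}a+\lambda\om+u .$$
Since $L_1a=0$, we have $L_1u=0$. We also have
$(L_{-1}a,\om)=(a,L_1\om)=0$, so $(u,\om)=0$, which means $L_2u=0$. Thus $u$
is primary of weight two, and $\Tr_{V_n}o(u)=0$ by (\ref{res}). The trace
function of the primary vector $a$ is a modular form of weight one, so it
vanishes, and $o(L_{-1}a)=-o(a)$. What remains is
$\lambda\Tr_{V_n}L_0=\lambda n\dim V_n$.
\end{proof}

We now need a vector $v$ for which the left hand side is integral and
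$(v,\om)$ is as small as possible.

\begin{definition}{\rm
Let $R$ be a subring of $\C$. An {\sl $R$-form} of $V$ is a graded
$R$-submodule $V_R=\bigoplus_k V_{R,k}$ which is closed under all the
products $a_{(i)}b$ and such that each $V_{R,k}$ is the $R$-span of a basis
of $V_k$. It is {\sl self-dual in weight two} if the Gram matrix of such a
basis of $V_2$ and the inverse of this matrix have entries in $R$. We say
that $V$ has {\sl good reduction at $p$} if it has such a form over some
ring $R$ with $1/p\notin R$.
}\end{definition}

For instance, $V^\natural$ has a form over $\Z$ which is self-dual in all
weights, by Carnahan \cite{C}.

\begin{theorem}\label{integral}
If $V$ has an $R$-form which is self-dual in weight two, then
$\dim V_n\in12R$. In particular, if $V$ has good reduction at
$p\in\{2,3\}$, then $m_p$ divides $\dim V_n$.
\end{theorem}

\begin{proof}
Consider the $R$-submodule $I=\{(v,\om)\mid v\in V_{R,2}\}$ of $\C$. Let
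$\{e_i\}$ be an $R$-basis of $V_{R,2}$. The dual basis $\{e^i\}$ also lies
in $V_{R,2}$, and we have
$$\om=\sum_i(e_i,\om)e^i,\qquad L_0=\sum_i(e_i,\om)\,o(e^i).$$
Each $o(e^i)$ preserves $V_{R,k}$. So the matrix of $L_0$ in an $R$-basis of
$V_{R,k}$ has entries in $I$, and therefore $k\in I$ whenever $V_k\ne0$. The
vectors $\om$ and $L_{-1}\om$ are nonzero. Hence $2,3\in I$, and so
$1\in I$.

Choose $v\in V_{R,2}$ with $(v,\om)=1$. Lemma \ref{trace} gives
$$\dim V_n/12=\Tr_{V_n}o(v)\in R .$$
Finally, if a reduced fraction $a/b$ lies in $R$, then so does $1/b$. Thus
$1/p\notin R$ implies that $p$ does not divide the denominator of
$\dim V_n/12$.
\end{proof}

\begin{example}\label{ising}{\rm
Suppose that $e\in V_2$ generates the simple Virasoro vertex operator
algebra $L(1/2,0)$, as happens in the framed theories of \cite{KL}. Then
$(e,\om)=1/4$, and the eigenvalues of $o(e)$ lie in $\frac1{16}\Z$. Lemma
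\ref{trace} for $v=16e$ shows that $3$ divides $\dim V_n$.
}\end{example}

For currents we obtain the following form of Borcherds' identity, which we
use in the next section.

\begin{lemma}\label{current}
Let $x\in V_1$, and define $k\in\C$ by $x_{(1)}x=k\vac$. There is an integer
$s$ such that
$$\Tr_{V_n}x_{(0)}^2=\frac{k}{12}(\dim V_n-24s).$$
\end{lemma}

\begin{proof}
For $v=x_{(-1)}x$, we have $L_2v=k\vac$, so $(v,\om)=k$. We also have
$$o(v)=x_{(0)}^2+2\sum_{m>0}x_{(-m)}x_{(m)}.$$
The relation $[x_{(m)},x_{(-m)}]=mk$ and the trace property give
$$\Tr_{V_l}x_{(-m)}x_{(m)}=mk\dim V_{l-m}+\Tr_{V_{l-m}}x_{(-m)}x_{(m)}.$$
We iterate this and apply Lemma \ref{trace}. The formula follows with
$s=\sum_{m,i>0}m\dim V_{n-im}$.
\end{proof}

\section{Twisted orbifolds and division values}

Only the following properties of the orbifold construction are needed.

\begin{definition}\label{orb}{\rm
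Let $G$ be a finite subgroup of $\Aut(V)$. A holomorphic vertex operator
algebra $W$ of central charge $24n$ is called a {\sl $G$-orbifold} of $V$ if
there are holomorphic functions $T(g,h;\tau)$ on the upper half plane,
indexed by the commuting pairs in $G$, with the following properties.
\begin{enumerate}
\item We have $T(1,h;\tau)=\Tr_V\,hq^{L_0-n}$.
\item Each $T(g,h;\tau)$ is a Laurent series in $q^{1/|G|}$ whose
coefficients are algebraic integers.
\item For
$\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in SL(2,\Z)$,
we have $T(g,h;\gamma\tau)=T(g^Ah^C,g^Bh^D;\tau)$.
\item We have $Z_W=|G|^{-1}\sum_{gh=hg}T(g,h;\tau)$.
\end{enumerate}
}\end{definition}

Suppose that $G=\langle g\rangle$ is cyclic of order $m$, that the weights
of the irreducible $g$-twisted module lie in $\frac1m\Z$, and that the
irreducible twisted modules for all nontrivial elements of $G$ have positive
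weights. Then the cyclic orbifold of van Ekeren, M\"oller and Scheithauer
\cite[Section 5]{EMS} exists, and its twisted trace functions have the
above properties. The construction of $V^\natural$ from the Leech lattice is
the first example.

For a nonzero $(a,b)\in(\Q/\Z)^2$, put
$$\wp_{a,b}(\tau)=(2\pi i)^{-2}\wp(a\tau+b;\Z\tau+\Z),$$
where $\wp$ is the Weierstrass function. It is holomorphic in $\tau$ and
satisfies
\begin{equation}\label{wp-mod}
\wp_{a,b}(\gamma\tau)=(C\tau+D)^2\wp_{Aa+Cb,\,Ba+Db}(\tau).
\end{equation}
Taking $0\le a<1$ and $u=e^{2\pi ib}q^a$, we have the classical expansion
\begin{equation}\label{wp-exp}
\wp_{a,b}=\frac1{12}+\frac{u}{(1-u)^2}
+\sum_{m,d\ge1}d\,(u^d+u^{-d}-2)\,q^{md}.
\end{equation}
The term $1/12$ is the source of all the congruences in this section.

\begin{theorem}\label{tame}
Let $p\in\{2,3\}$, and let $W$ be a $G$-orbifold of $V$ with $|G|$ prime to
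$p$. Then
$$|G|\dim W_n\equiv\dim V_n\pmod{m_p}.$$
In particular, $W$ has property $(D_p)$ if and only if $V$ does.
\end{theorem}

\begin{proof}
For each nontrivial abelian subgroup $H$ of $G$, choose a nonzero
homomorphism $\chi_H\colon H\to\Q/\Z$. No compatibility among these choices
is required. We set
\begin{equation}\label{M}
M(\tau)=\sum_{(g,h)\ne(1,1)}T(g,h;\tau)\,
\wp_{\chi_H(g),\chi_H(h)}(\tau),\qquad H=\langle g,h\rangle,
\end{equation}
where the sum is over commuting pairs. The substitution
$(g,h)\mapsto(g^Ah^C,g^Bh^D)$ permutes these pairs and preserves $H$. By
property 3 and (\ref{wp-mod}), $M$ is a modular form of weight two.

Let $R$ be the ring of quotients of algebraic integers by rational integers
prime to $p$. If $u\ne1$ is a root of unity of order prime to $p$, then
$1-u$ divides this order, so it is invertible in $R$. Thus (\ref{wp-exp})
shows that each function $\wp_{a,b}-1/12$ occurring in (\ref{M}) has
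coefficients in $R$. By properties 1, 2 and 4,
$$0=\ct(M)\in\frac{|G|\dim W_n-\dim V_n}{12}+R .$$
The rational numbers in $R$ have denominators prime to $p$, and the
congruence follows.
\end{proof}

When $|G|=p$, the same function $M$ gives a correction term. For central
charge $24$, the next proposition is the reduction modulo $12$ of the
dimension formulas which go back to Montague \cite{Mo}.

\begin{proposition}\label{wild}
Let $g$ have order $p\in\{2,3\}$, and let $W$ be a
$\langle g\rangle$-orbifold of $V$. Denote by $y$ the multiplicity of the
eigenvalue $e^{2\pi i/p}$ of $g$ on $V_n$. Then, modulo $12$,
$$\dim W_n\equiv\left\{\begin{array}{ll}
2\dim V_n-3y,&{\rm if\ }p=2,\\
3\dim V_n-8y,&{\rm if\ }p=3.
\end{array}\right.$$
\end{proposition}

\begin{proof}
We use (\ref{M}) with $\chi(g)=1/p$. Property 3 for $\gamma=-1$ shows that
$g$ and $g^{-1}$ have the same trace $t$ on $V_n$. Hence $t=\dim V_n-py$.
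We subtract $1/12$ from each $\wp_{a,b}$ and examine the constant terms
which remain.

For fixed $i\not\equiv0\pmod p$, the $p$ terms belonging to the pairs
$(g^i,h)$ are translates of one another under $\tau\mapsto\tau+1$. They
have the same constant term, which is an algebraic integer by
(\ref{wp-exp}). So they contribute $p$ times an algebraic integer.

For a pair $(1,h)$, the number $u$ is a primitive $p$-th root of unity.
Then $u^d+u^{-d}-2$ is divisible by $p$, while $u/(1-u)^2$ equals $-1/4$ for
$p=2$ and $-1/3$ for $p=3$.

There are $p-1$ pairs of the second kind, so $\ct(M)=0$ gives
$$\frac{2\dim W_n-\dim V_n}{12}-\frac t4\in2\Z,\qquad
\frac{3\dim W_n-\dim V_n}{12}-\frac{2t}3\in3\Z$$
in the two cases respectively. It remains to substitute the value of $t$.
\end{proof}

For an inner automorphism, the correction term is determined by
$\dim V_n$.

\begin{theorem}\label{inner}
Let $x\in V_1$ be such that $x_{(0)}$ is diagonalizable with integer
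eigenvalues. Suppose that $g=\exp(2\pi ix_{(0)}/\ell)$ has prime order
$\ell$ and satisfies the above conditions for the cyclic orbifold $W$. Then
$\dim W_n$ is congruent modulo $12$ to a multiple of $\dim V_n$. In
particular, each property $(D_p)$ passes from $V$ to $W$.
\end{theorem}

\begin{proof}
It is enough to work modulo $m_p$ for $p=2,3$. If $\ell\ne p$, then Theorem
\ref{tame} applies, so we assume $\ell=p$.

Let $x_{(1)}x=k\vac$. By Li's construction \cite{Li}, the irreducible
$g$-twisted module is realized on $V$ with the conformal Hamiltonian
$L_0\pm x_{(0)}/p+k/(2p^2)$, the sign depending on conventions. Its
eigenvalues lie in $\frac1p\Z$, so $k=2pk'$ for some $k'\in\Z$.

Let $p=2$. Squares of odd integers are $1$ modulo $4$ and squares of even
integers are $0$, so $\Tr_{V_n}x_{(0)}^2\equiv y\pmod4$. Lemma
\ref{current} reads $3\Tr_{V_n}x_{(0)}^2=k'(\dim V_n-24s)$, whence
$3y\equiv k'\dim V_n\pmod 4$. Proposition \ref{wild} now gives
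$$\dim W_n\equiv(2-k')\dim V_n\pmod4 .$$

Let $p=3$. Then $\Tr_{V_n}x_{(0)}^2\equiv2y\pmod3$, and Lemma \ref{current}
reads $2\Tr_{V_n}x_{(0)}^2=k'(\dim V_n-24s)$. Thus
$y\equiv k'\dim V_n\pmod3$, and Proposition \ref{wild} gives
$\dim W_n\equiv k'\dim V_n\pmod3$.
\end{proof}

\section{Permutation orbifolds}

We regard a function $F$ of weight $k$ as a function of lattices
$\La\subset\C$, with $F(\Z\tau+\Z)=F(\tau)$ and $F(t\La)=t^{-k}F(\La)$.

Let $G$ be a subgroup of the symmetric group $S_N$. A homomorphism
$\rho\colon\La\to G$ makes $\La$ act on $\{1,\dots,N\}$. For an orbit $\xi$,
we denote by $\La_\xi$ the stabilizer of its points, a sublattice of index
$|\xi|$. For $Z\in\Z[j]$, put
\begin{equation}\label{bantay}
Z_G(\La)=\frac1{|G|}\sum_{\rho\colon\La\to G}\ \prod_\xi Z(\La_\xi).
\end{equation}
For $Z=Z_V$, this is Bantay's formula \cite{Ba} for the character of the
orbifold of $V^{\otimes N}$ by $G$. By a {\sl permutation orbifold} of $V$ we
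mean a holomorphic vertex operator algebra of central charge $24nN$ having
such a character. For cyclic $G$, one is provided by \cite{BDM,EMS}.

Let $\La=\Z\tau+\Z$. Then $\rho$ is the same as a commuting pair $g=\rho(1)$,
$h=\rho(\tau)$. An orbit $\xi$ is a union of $a_\xi$ cycles of $g$, all of
the same length $d_\xi$, and $h^{a_\xi}=g^{-b_\xi}$ on $\xi$ for some
integer $b_\xi$. We have
\begin{equation}\label{sub}
|\xi|=a_\xi d_\xi,\qquad \La_\xi=d_\xi(\Z\tau_\xi+\Z),\qquad
\tau_\xi=\frac{a_\xi\tau+b_\xi}{d_\xi}.
\end{equation}

\begin{lemma}\label{virtual}
Let $Z,F\in\Z((q))$, where $Z$ has nonnegative coefficients. Fix
$g\in S_N$, and let $K$ be its centralizer in $S_N$. Then every
coefficient of the series
$$\Phi(h)=\prod_\xi Z(\tau_\xi),\qquad
\Psi(h)=\sum_\xi a_\xi^2F(\tau_\xi)\prod_{\eta\ne\xi}Z(\tau_\eta)$$
is a virtual character of $K$ as a function of $h$.
\end{lemma}

\begin{proof}
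If $g$ has $N_d$ cycles of length $d$, then $K=\prod_d\Z_d\wr S_{N_d}$. Let
$H=\bigoplus_kH_k$ be a graded vector space with graded dimension $Z$. We
denote by $H^{(d)}$ the same space, where $H_k$ is given degree $k/d$ and
the generator of $\Z_d$ acts on it by $e^{-2\pi ik/d}$. Then $\Phi$ is the
graded character of $K$ on $\bigotimes_d(H^{(d)})^{\otimes N_d}$.

The series $\Psi$ is linear in $F$, and each of its coefficients involves
only finitely many coefficients of $F$. So we may assume $F=q^k$. Write
$\Psi=\sum_{a,d}a\,\Psi_{a,d}$ with
$$\Psi_{a,d}(h)=\sum_{\xi:\ a_\xi=a,\ d_\xi=d}
aF(\tau_\xi)\prod_{\eta\ne\xi}Z(\tau_\eta).$$
We show that each $\Psi_{a,d}$ has the required property.

Let $\psi_a$ be the alternating sum of the characters of the exterior powers
of the $(a-1)$-dimensional standard representation of $S_a$. Its value at
$\sigma$ is $\det(1-\sigma)$, which is $a$ if $\sigma$ is an $a$-cycle and
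$0$ otherwise. On $\Z_d\wr S_a$ we define
$$\phi(x_1,\dots,x_a;\sigma)
=\psi_a(\sigma)\,e^{-2\pi ik(x_1+\dots+x_a)/d}\,q^{ak/d}.$$
This is a power of $q$ times a virtual character. If $\sigma$ is an
$a$-cycle, then the element has a single orbit $\xi$, for which
$b_\xi=-(x_1+\dots+x_a)$, and the value of $\phi$ is $aF(\tau_\xi)$.

Choose $a$ of the cycles of $g$ of length $d$. The stabilizer of this set of
cycles in $K$ is $(\Z_d\wr S_a)\times K'$, where $K'$ is the centralizer of
$g$ on the remaining points. Let $\Phi'$ be the analogue of $\Phi$ for $K'$.
The value at $h$ of the class function induced from $\phi\times\Phi'$ is a
sum over the $h$-invariant sets of $a$ cycles of length $d$. Only those
permuted cyclically by $h$ contribute, and these are the orbits $\xi$ with
$a_\xi=a$ and $d_\xi=d$. So $\Psi_{a,d}$ is this induced function, and the
lemma follows.
\end{proof}

\begin{theorem}\label{perm}
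Let $Z\in\Z[j]$ have nonnegative Fourier coefficients, let $r\in\Z$, and let
$G$ be any subgroup of $S_N$. If $12$ divides $r\,\ct(Z)$, then $12$ divides
$rN\,\ct(Z_G)$. In particular, each property $(D_p)$ passes from $V$ to all
its permutation orbifolds.
\end{theorem}

\begin{proof}
By Lemma \ref{companion}, there is a modular form $M$ of weight two such
that $F=M+rE_2Z/12$ has integer coefficients. We set
$$F_G(\tau)=\frac1{|G|}\sum_{gh=hg}\ \sum_\xi
a_\xi^2F(\tau_\xi)\prod_{\eta\ne\xi}Z(\tau_\eta).$$
This is the sum, over representatives $g$ of the conjugacy classes of $G$, of
the average of $\Psi$ over the centralizer of $g$ in $G$. The average of a
virtual character over a subgroup is an integer. So $F_G$ has integer
coefficients by Lemma \ref{virtual}. The same argument with $\Phi$ shows
$Z_G\in\Z[j]$.

We next determine the modular behavior of $F_G$. The function
$E_2^*=E_2-3/(\pi\,{\rm Im}\,\tau)$ transforms with weight two, and hence so
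does
$$F^*=M+\frac{rE_2^*Z}{12}=F-\frac{rZ}{4\pi\,{\rm Im}\,\tau}.$$
Consequently
$$F_G^*(\La)=\frac1{|G|}\sum_{\rho\colon\La\to G}\ \sum_\xi
|\xi|^2F^*(\La_\xi)\prod_{\eta\ne\xi}Z(\La_\eta)$$
is a lattice function of weight two. For $\La=\Z\tau+\Z$, we use (\ref{sub})
and ${\rm Im}\,\tau_\xi=(a_\xi/d_\xi)\,{\rm Im}\,\tau$ to get
$$|\xi|^2F^*(\La_\xi)=a_\xi^2F^*(\tau_\xi)
=a_\xi^2F(\tau_\xi)-\frac{r|\xi|Z(\tau_\xi)}{4\pi\,{\rm Im}\,\tau}.$$
Since $\sum_\xi|\xi|=N$ for every $\rho$, we obtain
$F_G^*=F_G-rNZ_G/(4\pi\,{\rm Im}\,\tau)$. Therefore
$$F_G-\frac{rNE_2Z_G}{12}=F_G^*-\frac{rNE_2^*Z_G}{12}.$$
The left hand side is holomorphic, and meromorphic at the cusp. The right
hand side transforms with weight two. So condition 2 of Lemma
\ref{companion} holds for $Z_G$ and $rN$, which proves the first assertion.

For the second, we take $Z=Z_V$ and $r=12n/m_p$. Property $(D_p)$ for $V$
says that $12$ divides $r\,\ct(Z)$. The conclusion says that $m_p$ divides
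$nN\,\ct(Z_G)$.
\end{proof}

The factor $N$ cannot be dropped, as the following examples show. Write
$J=q^{-1}+c_1q+c_2q^2+\cdots$, with $c_1=196884$ and $c_2=21493760$.

\begin{example}\label{bad3}{\rm
Let $W$ be the orbifold of $(V^\natural)^{\otimes3}$ by the cyclic
permutations. Its central charge is $72$, and (\ref{bantay}) reads
$$Z_W=\frac13J(\tau)^3+\frac23\Big(J(3\tau)
+\sum_{b=0}^2J\Big(\frac{\tau+b}3\Big)\Big).$$
The constant term is $c_2\equiv8\pmod{12}$. So (\ref{LP}) holds only because
of the factor $n=3$. By Theorem \ref{integral}, $W$ does not have good
reduction at $3$, although it is built from $V^\natural$, which has a
self-dual form over $\Z$.
}\end{example}

\begin{example}\label{bad2}{\rm
Take a holomorphic vertex operator algebra $V$ of central charge $24$ with
$\dim V_1=36$, which exists by \cite{EMS}. Let $W$ be the orbifold of
$V\otimes V$ by the flip. Then
$$\dim W_2=\frac{36^2+2c_1+3\cdot36}2=197586\equiv6\pmod{12}.$$
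Here the factor $n=2$ is needed, and $W$ does not have good reduction at
$2$.
}\end{example}

\section{The divisibility theorem and extremal nets}

We now put the results together.

\begin{theorem}\label{main}
Let $p\in\{2,3\}$. Let ${\cal H}_p$ be the smallest class of holomorphic
vertex operator algebras, of central charges divisible by $24$, which
contains all those having good reduction at $p$ and is closed under the
following operations.
\begin{enumerate}
\item Tensor products.
\item Permutation orbifolds by arbitrary groups $G\subset S_N$.
\item Orbifolds by finite groups of order prime to $p$.
\item Cyclic orbifolds by inner automorphisms of prime order, as in Theorem
\ref{inner}.
\end{enumerate}
Then every member of ${\cal H}_p$ has property $(D_p)$. In particular, the
conjecture of Lin and Pei holds for every member of
${\cal H}_2\cap{\cal H}_3$, and for the local conformal net generated by
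any unitary member.
\end{theorem}

\begin{proof}
Good reduction at $p$ implies $(D_p)$ by Theorem \ref{integral}. The four
operations preserve $(D_p)$ by Corollary \ref{tensor} and Theorems
\ref{perm}, \ref{tame} and \ref{inner}, respectively.
\end{proof}

By Example \ref{ising}, we may also admit among the initial members of
${\cal H}_3$ all $V$ containing $L(1/2,0)$ with its Virasoro element in
$V_2$. This includes all the holomorphic framed theories of central charge
divisible by $24$.

A holomorphic theory of central charge $24n$ is {\sl extremal} if, up to
weight $n$, it agrees with its Virasoro subalgebra. Then $\dim V_n$ is the
number of partitions of $n$ into parts at least $2$. For $n=2,3,\dots,12$
these numbers are
$$1,\ 1,\ 2,\ 2,\ 4,\ 4,\ 7,\ 8,\ 12,\ 14,\ 21.$$
Comparing them with Theorem \ref{main}, we obtain the following.

\begin{corollary}\label{extremal}
The class ${\cal H}_3$ contains no extremal vertex operator algebra of
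central charge $48$, $96$, $120$, $168$, $192$ or $264$. The class
${\cal H}_2$ contains none of central charge $48$, $72$, $120$ or $264$.
\end{corollary}

\begin{remark}{\rm
An extremal $V$ with $n\ge2$ has $V_2=\C\om$, so it cannot itself have good
reduction at $2$ or $3$. The content of the corollary lies in the closure
properties, since these operations can destroy good reduction, as in
Example \ref{bad3}.

For towers of orbifolds of prime order, Proposition \ref{wild} identifies
exactly what is missing. Suppose that $V$ has property $(D_p)$ and that $g$
has order $p$. Then the $\langle g\rangle$-orbifold has property $(D_p)$ if
and only if $m_p$ divides $ny$, where $y$ is the multiplicity of
$e^{2\pi i/p}$ on $V_n$. Our results give this for inner automorphisms and
for permutations of tensor factors. We have no proof for a general outer
automorphism.
}\end{remark}

\end{document}
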